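\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The $m$-step solvable anabelian geometry of $p$-adic fields\\
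via local class field theory\thanks{Mathematics Subject Classification
(MSC2020): 11S20, 11S31, 11S15, 11S25}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Write $K^m$ for the maximal $m$-step solvable extension of a
mixed-characteristic local field $K$, and $G_K^m$ for its Galois group, filtered
by the ramification groups. Hyeon proved, by means of Hodge-Tate theory, that
$G_K^2$ determines $K$ and that $G_K^{m+3}$ determines $K^{m+1}/K$. We give a
short proof of these theorems, uniqueness assertions included, which needs
nothing beyond local class field theory. Its main step is a linear relation in
the second cohomology group of the ring of integers of $K^\ab$. This relation
forces every Galois-equivariant additive map $\lambda$ between two such rings to
satisfy $\lambda(1)\lambda(ab)=\lambda(a)\lambda(b)$ for all integers $a,b$
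of~$K$.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question of \emph{anabelian geometry} is how much of a field $k$ can be
read off from its absolute Galois group $G_k$. For \emph{number fields}, the
Neukirch-Uchida theorem \cite{Uchida} says that the whole field can. For
\emph{mixed-characteristic local fields} this is false \cite{JardenRitter}, but
Mochizuki \cite{Mochizuki} discovered that it becomes true once $G_k$ is given
together with its ramification filtration. Abrashkin
\cite{Abrashkin2000,Abrashkin2010} found a second proof, which also applies in
characteristic $p$ and to maximal pro-$p$ quotients; it rests on an explicit
description of the ramification groups modulo third commutators.

One may then ask whether a bounded portion of the derived series of $G_k$ is
enough. Sa\"idi-Tamagawa \cite{SaidiTamagawa} showed that the \emph{maximal
$3$-step solvable quotient} $G_k^3$ suffices for number fields, and Hyeon
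\cite{Hyeon} showed that the filtered group $G_k^2$ suffices for
mixed-characteristic local fields.

\subsection*{Main results}

The purpose of this paper is to give a simpler proof of the two main theorems
of \cite{Hyeon}. Throughout, $K_\circ$ and $K_\bullet$ are mixed-characteristic
local fields; we do not assume that their residue characteristics agree.

\begin{theorem}[Hyeon {\cite[Theorem 1.4]{Hyeon}}]\label{thm:weak}
If $G_{K_\circ}^2$ and $G_{K_\bullet}^2$ are isomorphic as \emph{filtered}
profinite groups, then the fields $K_\circ$ and $K_\bullet$ are isomorphic.
\end{theorem}

\begin{theorem}[Hyeon {\cite[Theorem 1.5]{Hyeon}}]\label{thm:strong}
Let $m\geq0$, let $\alpha_{m+3}\colon G_{K_\circ}^{m+3}\to G_{K_\bullet}^{m+3}$
be a \emph{filtered} isomorphism, and let $\alpha_{m+1}$ be the isomorphism it
induces on the maximal $(m+1)$-step solvable quotients. Then some field
isomorphism $\theta_{m+1}\colon K_\circ^{m+1}\to K_\bullet^{m+1}$ satisfies
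\[
  \alpha_{m+1}(\sigma)=\theta_{m+1}\circ\sigma\circ\theta_{m+1}^{-1}
  \qquad(\sigma\in G_{K_\circ}^{m+1}).
\]
This condition determines
\begin{enumerate}[label=(\roman*)]
\item the isomorphism $\theta_{m+1}$ itself, if $m\geq1$;
\item its restriction $K_\circ\to K_\bullet$, if $m=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{Hyeon}, which is the only one known to us, adapts
Mochizuki's method. It restores the cyclotomic character and the additive group
of the completion of $K^\ab$, and from them, by the Ax-Sen-Tate theorem, the
Hodge-Tate numbers of abelian representations. The field is then obtained from
the description of abelian Hodge-Tate representations in
\cite[Chap.~III, Appendix]{Serre1968}, which depends in turn on Tate's
computation of the Galois cohomology of $\CC_p$ and on the Hodge-Tate
decomposition for Lubin-Tate groups.

Of this argument we keep only the restoration of the additive group. Our proof
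runs as follows.
\begin{itemize}
\item A filtered isomorphism yields an equivariant \emph{additive} bijection
$\lambda$ between rings of integers (\S\ref{sec:add}).
\item Every equivariant additive map
$\lambda\colon\OO_{K_\circ^\ab}\to\OO_{K_\bullet^\ab}$ satisfies
\[
  \lambda(1)\lambda(ab)=\lambda(a)\lambda(b)\qquad(a,b\in\OO_{K_\circ})
\]
(\S\ref{sec:mult}). This step replaces all of the $p$-adic Hodge theory. Its
inputs are the conductor-discriminant formula and the invariant map of the
Brauer group.
\item The required field isomorphism is $x\mapsto\lambda(x)/\lambda(1)$
(\S\ref{sec:proofs}).
\end{itemize}
No $p$-adic representation and no completion of an infinite extension occurs.
The uniqueness assertions follow from a few lines of Kummer theory
(Appendix~\ref{sec:center}). We use no result of the papers cited above, only
textbook facts, which are recalled in \S\ref{sec:prelim}.

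Several ideas come from earlier work. The construction of \S\ref{sec:add} is
that of \cite[\S2]{Mochizuki} and \cite[\S4]{Hyeon}. The device of reducing
cohomology to a cyclic extension by means of an almost surjective trace is
Tate's \cite[\S3]{Tate}. Proposition~\ref{prop:relation} may be viewed as a
finite-level form of his theorem that $H^1(G_K,\CC_p)$ is a line, combined with
the simplest case of Kato's explicit reciprocity law \cite[Chap.~II]{Kato}.
Proposition~\ref{prop:mult} is an analogue, for $K^\ab$, of Fontaine's theorem
that the continuous $G_K$-equivariant $\QQ_p$-linear endomorphisms of $\CC_p$
are the multiplications by elements of $K$ (see \cite{Fontaine}). What we add
is the elementary proof of these two propositions and their application to the
anabelian problem.

\subsection*{Terminology and notation}

\noindent\emph{Fields}.
\begin{itemize}
\item The letter $K$ stands for a finite extension of some $\QQ_p$, with a fixed
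algebraic closure $K^\alg$. We write $\fp_K$ for its maximal ideal, $e_K$ for
its absolute ramification index, and $\OO_L$ for the ring of integers of an
algebraic extension $L/K$. We put $U_K(0)\coloneqq\OO_K^\times$ and
$U_K(i)\coloneqq1+\fp_K^i$ for $i\geq1$.
\item We put $K^0\coloneqq K$ and $K^{n+1}\coloneqq(K^n)^\ab$, the maximal
abelian extension of $K^n$ in $K^\alg$. Thus $K\subseteq L\subseteq K^n$ implies
$L^\ab\subseteq K^{n+1}$. We put $G_K^n\coloneqq\Gal(K^n/K)$ and
$G_K^\ab\coloneqq G_K^1$.
\end{itemize}

\noindent\emph{Groups and modules}.
\begin{itemize}
\item A \emph{character} of a profinite group is a continuous homomorphism to
the discrete group $\QQ/\ZZ$. Cohomology is always taken with discrete
coefficients.
\item Given a group isomorphism $\alpha\colon G_\circ\to G_\bullet$, a map
$\lambda$ from a $G_\circ$-set to a $G_\bullet$-set is
\emph{$\alpha$-equivariant} if $\lambda(\sigma x)=\alpha(\sigma)\lambda(x)$ for
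all $\sigma$ and $x$.
\end{itemize}

\section{Preliminary notions}\label{sec:prelim}

\noindent\emph{Ramification groups} (\cite[Chap.~IV, \S3]{Serre1979}).
The group $G$ of a Galois extension $\varOmega/K$ carries the upper-numbering
ramification groups $G(v)$, $v\geq0$. An isomorphism of profinite groups between
two such Galois groups is \emph{filtered} if it matches these subgroups for
every $v$. The filtration of a quotient of $G$ is the image of that of $G$. If
$H=\Gal(\varOmega/L)$ is an open normal subgroup, then its own filtration is
given by
\begin{equation}\label{eq:herbrand}
  H(\psi(v))=H\cap G(v),\qquad
  \psi(v)\coloneqq\int_0^v\bigl(G(0)H:G(w)H\bigr)\,dw.
\end{equation}
(For finite $\varOmega/K$, this expresses the transitivity of the Herbrand
functions and the compatibility of the lower numbering with subgroups. The
general case follows by taking limits.)

\medskip
\noindent\emph{Differents and traces} (\cite[Chap.~III, \S\S3--4]{Serre1979}).
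For a finite extension $L/K$, let $\fD_{L/K}$ be the different, and let
$\ft_{L/K}\coloneqq\Tr_{L/K}(\OO_L)$, a nonzero ideal of $\OO_K$. Differents are
multiplicative in towers. Since the elements of $\ft_{L/K}^{-1}\OO_L$ have
integral trace, the definition of the different gives
\begin{equation}\label{eq:different}
  \fD_{L/K}\subseteq\ft_{L/K}\OO_L.
\end{equation}

\medskip
\noindent\emph{Local class field theory}.
For a character $\chi$ of a profinite group $G$, let $\delta\chi\in H^2(G,\ZZ)$
be its image under the connecting map of $0\to\ZZ\to\QQ\to\QQ/\ZZ\to0$. We use
the following properties of the reciprocity map
$\Art_K\colon K^\times\to G_K^\ab$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:units} It is continuous and injective, and it maps $U_K(i)$ onto
$G_K^\ab(i)$ for every integer $i\geq0$. If $x$ is a norm from a finite abelian
extension $F/K$, then $\Art_K(x)$ is trivial on $F$
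\cite[Chap.~XIII, \S4; Chap.~XIV, \S6; Chap.~XV, \S2]{Serre1979}.
\item\label{c:funct} For a finite extension $L/K$, we have
$\Art_L|_{K^\times}=\Ver\circ\Art_K$, where $\Ver$ is the transfer. For an
automorphism $\gamma$ of the field $K^\ab$ with $\gamma(K)=K$, we have
$\Art_K(\gamma x)=\gamma\Art_K(x)\gamma^{-1}$ \cite[Chap.~XIII, \S4]{Serre1979}.
(Such a $\gamma$ necessarily preserves the valuation, because
$1+\fp_K=\bigcap_{p\nmid s}(K^\times)^s$.)
\item\label{c:inv} The invariant map
$\inv_K\colon H^2(G_K^\ab,(K^\ab)^\times)\to\QQ/\ZZ$ satisfies
$\inv_K(x\cup\delta\chi)=\chi(\Art_K(x))$ for every $x\in K^\times$ and every
character $\chi$ of $G_K^\ab$ \cite[Chap.~XI, \S3]{Serre1979}.
\item\label{c:cond} The \emph{conductor} of a character $\chi$ of $G_K^\ab$ is
$\ff(\chi)\coloneqq\fp_K^c$, where $c\geq0$ is the least integer such that
$\chi\circ\Art_K$ vanishes on $U_K(c)$. For a finite abelian extension $L/K$,
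the \emph{conductor-discriminant formula} reads
$\fD_{L/K}^{[L:K]}=\prod_\chi\ff(\chi)\OO_L$, the product being taken over the
characters of $\Gal(L/K)$ \cite[Chap.~VI, \S3; Chap.~XV, \S2]{Serre1979}.
\end{enumerate}

\noindent\emph{The exponential} (\cite[Chap.~II, (5.5)]{Neukirch}).
For every algebraic extension $L/K$, the map $x\mapsto\exp(p^2x)$ is a group
isomorphism $\OO_L\to1+p^2\OO_L$ commuting with the Galois action. It takes each
ideal $\fa$ of $\OO_K$ onto $1+p^2\fa$. Hence
\[
  r_K\colon\OO_K\to G_K^\ab,\qquad r_K(x)\coloneqq\Art_K(\exp(p^2x))
\]
is a continuous injective homomorphism, and, by the definition of the conductor,
\begin{equation}\label{eq:conductor}
  \chi(r_K(\fa))=0\quad\Longrightarrow\quad p^2\fa\subseteq\ff(\chi).
\end{equation}

\section{Restoration of the addition}\label{sec:add}

\begin{proposition}\label{prop:add}
Let $n\geq0$, and let $\alpha\colon G_{K_\circ}^{n+1}\to G_{K_\bullet}^{n+1}$ be
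a filtered isomorphism. Then $K_\circ$ and $K_\bullet$ have the same residue
characteristic, and there is an $\alpha$-equivariant additive bijection
$\lambda\colon\OO_{K_\circ^n}\to\OO_{K_\bullet^n}$.
\end{proposition}

\begin{proof}
Since $\alpha$ preserves the derived series, it matches the finite Galois
subextensions $L_\circ$ of $K_\circ^n/K_\circ$ with the finite Galois
subextensions $L_\bullet$ of $K_\bullet^n/K_\bullet$, by the rule
$\alpha(H_\circ)=H_\bullet$. Here
$H_\square\coloneqq\Gal(K_\square^{n+1}/L_\square)$ for
$\square\in\{\circ,\bullet\}$. As $L_\square^\ab\subseteq K_\square^{n+1}$, the
abelianization of $H_\square$ is $G_{L_\square}^\ab$. By \eqref{eq:herbrand},
the isomorphism $H_\circ\to H_\bullet$ is filtered, and hence so is the induced
isomorphism $G_{L_\circ}^\ab\to G_{L_\bullet}^\ab$. By \ref{c:units}, the latter
gives an isomorphism of profinite groups
\[
  \alpha_L\colon U_{L_\circ}(1)\to U_{L_\bullet}(1)
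\]
which takes $U_{L_\circ}(i)$ onto $U_{L_\bullet}(i)$ for all $i\geq1$.

If $L$ has residue characteristic $p$, then $U_L(1)$ is a nontrivial pro-$p$
group, and $U_L(i)^p=U_L(i+e_L)$ for $i\geq2e_L$, as the exponential shows.
Therefore $L_\circ$ and $L_\bullet$ have the same residue characteristic $p$ and
the same absolute ramification index $e$. Since
$U_{L_\square}(2e)=1+p^2\OO_{L_\square}$, we get an additive bijection
\[
  \lambda_L\colon\OO_{L_\circ}\to\OO_{L_\bullet},\qquad
  \lambda_L(x)\coloneqq p^{-2}\log\alpha_L(\exp(p^2x)).
\]
The transfer maps between the groups $G_{L_\square}^\ab=H_\square^\ab$, and the
conjugation actions on them, can be computed inside $G_{K_\square}^{n+1}$, so
$\alpha$ respects them. By \ref{c:funct}, this means that the maps $\lambda_L$
are compatible with inclusions of fields and are $\alpha$-equivariant. Their
union is the required $\lambda$.
\end{proof}

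\section{Restoration of the multiplication}\label{sec:mult}

\subsection*{Reduction to cyclic extensions}

Every finite abelian extension has a cyclic subextension over which its trace is
surjective up to a factor $p^2$:

\begin{lemma}\label{lem:cyclic}
Let $L/K$ be a finite abelian extension. Let $\eta$ be a character of
$\Gal(L/K)$ whose conductor has the largest exponent, and let $F/K$ be the
cyclic extension fixed by its kernel. Then
\[
  \ff(\eta)\subseteq\ft_{F/K}\qquad\text{and}\qquad p^2\in\ft_{L/F}.
\]
\end{lemma}

\begin{proof}
For $x\in\OO_F$, we have $\exp(p^2\Tr_{F/K}x)=\N_{F/K}(\exp(p^2x))$. Hence
$\eta$ vanishes on $r_K(\ft_{F/K})$, and $p^2\ft_{F/K}\subseteq\ff(\eta)$ by
\eqref{eq:conductor}. On the other hand, each of the $[L:K]$ conductors in
\ref{c:cond} contains $\ff(\eta)$, so that $\ff(\eta)\subseteq\fD_{L/K}$.
Extending all ideals to $\OO_L$ and using \eqref{eq:different}, we obtain
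\[
  p^2\ft_{F/K}\;\subseteq\;\ff(\eta)\;\subseteq\;\fD_{L/K}
  \;=\;\fD_{L/F}\,\fD_{F/K}\;\subseteq\;\ft_{L/F}\,\ft_{F/K}.
\]
Both assertions follow on comparing valuations.
\end{proof}

\subsection*{A relation between characters}

Consider the $\OO_K$-module
\[
  M_K\coloneqq H^2(G_K^\ab,\OO_{K^\ab}).
\]
For a character $\chi$ of $G_K^\ab$, we keep the notation $\delta\chi$ for the
image of $\delta\chi$ in $M_K$. Let $j_K\colon M_K\to\QQ/\ZZ$ be the additive
map obtained by applying $x\mapsto\exp(p^2x)$ to the coefficients and then
taking $\inv_K$. By \ref{c:inv},
\begin{equation}\label{eq:j}
  j_K(a\cdot\delta\chi)=\chi(r_K(a))\qquad(a\in\OO_K).
\end{equation}

\begin{proposition}\label{prop:relation}
Let $b\in\OO_K$, and let $\chi$ be a character of $G_K^\ab$. Then there is a
character $\chi_b$ of $G_K^\ab$ such that
\[
  p^6\cdot\delta\chi_b=p^6b\cdot\delta\chi\quad\text{in }M_K.
\]
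\end{proposition}

In other words, after multiplication by $p^6$, the classes that come from
$H^2(G_K^\ab,\ZZ)$ form an $\OO_K$-submodule of $M_K$.

\begin{proof}
The map $r_K$ identifies the compact group $\OO_K$ with a closed subgroup of
$G_K^\ab$, and every character of that subgroup extends to $G_K^\ab$. So we can
choose $\chi_b$ with $\chi_b(r_K(x))=\chi(r_K(bx))$ for all $x\in\OO_K$. Put
$\xi\coloneqq\delta\chi_b-b\cdot\delta\chi$. By \eqref{eq:j},
\begin{equation}\label{eq:vanish}
  j_K(x\cdot\xi)=0\qquad(x\in\OO_K).
\end{equation}
We must show that $p^6\xi=0$.

The class $\xi$ comes from $H^2(\Gal(L/K),\OO_L)$ for some finite abelian
extension $L/K$. Take $\eta$ and $F$ as in Lemma~\ref{lem:cyclic}, and put
$\varDelta\coloneqq\Gal(L/F)$ and $\varGamma\coloneqq\Gal(F/K)$. The lemma
provides $y\in\OO_L$ with $\Tr_{L/F}(y)=p^2$. Thus multiplication by $p^2$ on
the $\varDelta$-module $\OO_L$ factors through the induced module
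$\ZZ[\varDelta]\otimes\OO_L$, as
$x\mapsto\sum_\sigma\sigma\otimes\sigma^{-1}x$ followed by
$\sigma\otimes z\mapsto\sigma(yz)$. Hence $p^2$ annihilates
$H^i(\varDelta,\OO_L)$ for $i\geq1$. By the Hochschild-Serre spectral sequence,
the cokernel of the inflation map
\[
  H^2(\varGamma,\OO_F)\to H^2(\Gal(L/K),\OO_L)
\]
is an extension of a subgroup of $H^2(\varDelta,\OO_L)$ by a subgroup of
$H^1(\varGamma,H^1(\varDelta,\OO_L))$. It is therefore annihilated by $p^4$.

Since $\eta$ is a faithful character of the cyclic group $\varGamma$, the map
$c\mapsto c\cdot\delta\eta$ is an isomorphism
$\OO_K/\ft_{F/K}\to H^2(\varGamma,\OO_F)$ \cite[Chap.~VIII, \S4]{Serre1979}.
Consequently,
\[
  p^4\xi=c\cdot\delta\eta\quad\text{for some }c\in\OO_K.
\]
Now \eqref{eq:j} and \eqref{eq:vanish} show that $\eta$ vanishes on
$r_K(c\OO_K)$. By \eqref{eq:conductor} and Lemma~\ref{lem:cyclic}, we get
$p^2c\in\ff(\eta)\subseteq\ft_{F/K}$. Therefore $p^6\xi=p^2c\cdot\delta\eta=0$.
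\end{proof}

\subsection*{Equivariant additive maps}

\begin{proposition}\label{prop:mult}
Let $K_\circ$ and $K_\bullet$ be finite extensions of $\QQ_p$, let
$\beta\colon G_{K_\circ}^\ab\to G_{K_\bullet}^\ab$ be an isomorphism of
profinite groups, and let
$\lambda\colon\OO_{K_\circ^\ab}\to\OO_{K_\bullet^\ab}$ be a $\beta$-equivariant
additive map. Then
\[
  \lambda(1)\lambda(ab)=\lambda(a)\lambda(b)\qquad(a,b\in\OO_{K_\circ}).
\]
\end{proposition}

\begin{proof}
By equivariance, $\lambda$ maps $\OO_{K_\circ}$ into $\OO_{K_\bullet}$, and the
pair $(\beta^{-1},\lambda)$ induces an additive map
$\lambda_*\colon M_{K_\circ}\to M_{K_\bullet}$. For a character $\chi$ of
$G_{K_\circ}^\ab$, write $\chi'\coloneqq\chi\circ\beta^{-1}$. Since $\delta\chi$
is represented by a cocycle with values in $\ZZ$, and $\lambda$ is $\ZZ$-linear,
\[
  \lambda_*(x\cdot\delta\chi)=\lambda(x)\cdot\delta\chi'
  \qquad(x\in\OO_{K_\circ}).
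\]
Apply $\lambda_*$ to the relation of Proposition~\ref{prop:relation}, and also
to that relation multiplied by $a$. This gives
\[
  p^6\lambda(1)\cdot\delta\chi_b'=p^6\lambda(b)\cdot\delta\chi',\qquad
  p^6\lambda(a)\cdot\delta\chi_b'=p^6\lambda(ab)\cdot\delta\chi'
\]
in the $\OO_{K_\bullet}$-module $M_{K_\bullet}$. Multiplying the first equation
by $\lambda(a)$ and the second by $\lambda(1)$, and subtracting, we find
\[
  p^6d\cdot\delta\chi'=0,\qquad\text{where }
  d\coloneqq\lambda(1)\lambda(ab)-\lambda(a)\lambda(b).
\]
By \eqref{eq:j}, it follows that $\chi'(r_{K_\bullet}(p^6d))=0$. Here $\chi'$ is
an arbitrary character of $G_{K_\bullet}^\ab$, and $r_{K_\bullet}$ is injective.
Hence $d=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Theorem~\ref{thm:weak} is the case $n=0$ of the following statement, and
Theorem~\ref{thm:strong} is the case $n=m+1$.

\begin{theorem}\label{thm:main}
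Let $n\geq0$, and let $\alpha\colon G_{K_\circ}^{n+2}\to G_{K_\bullet}^{n+2}$ be
a filtered isomorphism. Then there is an $\alpha$-equivariant field isomorphism
$\theta\colon K_\circ^n\to K_\bullet^n$. It is unique if $n\geq2$, and its
restriction $K_\circ\to K_\bullet$ is unique if $n=1$.
\end{theorem}

\begin{proof}
\emph{Uniqueness}. If $\theta$ and $\theta'$ are two such isomorphisms, then
$\theta^{-1}\circ\theta'$ is an automorphism of $K_\circ^n$ that commutes with
$G_{K_\circ}^n$. Both claims thus follow from Proposition~\ref{prop:center}.

\medskip
\noindent\emph{Existence}. Proposition~\ref{prop:add}, applied with $n+1$ in
place of $n$, shows that the residue characteristics agree and provides an
$\alpha$-equivariant additive bijection
$\OO_{K_\circ^{n+1}}\to\OO_{K_\bullet^{n+1}}$. Tensoring with $\QQ$, we extend
it to an $\alpha$-equivariant additive bijection
$\lambda\colon K_\circ^{n+1}\to K_\bullet^{n+1}$. For any subgroup $S$ of
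$G_{K_\circ}^{n+2}$, the map $\lambda$ takes the elements fixed by $S$ onto
those fixed by $\alpha(S)$. In particular, $\lambda(1)\in K_\bullet^\times$ and
$\lambda(K_\circ^n)=K_\bullet^n$. So
\[
  \theta\colon K_\circ^n\to K_\bullet^n,\qquad
  \theta(x)\coloneqq\lambda(x)/\lambda(1)
\]
is an $\alpha$-equivariant additive bijection with $\theta(1)=1$.

To see that $\theta$ is multiplicative, let $L_\circ$ be a finite subextension
of $K_\circ^n/K_\circ$. Put $H\coloneqq\Gal(K_\circ^{n+2}/L_\circ)$, and let
$L_\bullet\subseteq K_\bullet^n$ be the fixed field of $\alpha(H)$. The fields
$L_\circ^\ab\subseteq K_\circ^{n+1}$ and
$L_\bullet^\ab\subseteq K_\bullet^{n+1}$ are the fixed fields of the commutator
subgroups of $H$ and $\alpha(H)$. Hence $\alpha$ induces an isomorphism
$\beta\colon G_{L_\circ}^\ab\to G_{L_\bullet}^\ab$, and $\lambda$ restricts to a
$\beta$-equivariant additive map $\OO_{L_\circ^\ab}\to\OO_{L_\bullet^\ab}$.
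Proposition~\ref{prop:mult}, applied to $L_\circ$ and $L_\bullet$, gives
$\theta(ab)=\theta(a)\theta(b)$ for $a,b\in\OO_{L_\circ}$, and so, by
$\QQ$-linearity, for $a,b\in L_\circ$. Any two elements of $K_\circ^n$ lie in
some such $L_\circ$, and the proof is complete.
\end{proof}

\begin{remark}
This also reproves Mochizuki's theorem. A filtered isomorphism
$G_{K_\circ}\to G_{K_\bullet}$ yields an equivariant field isomorphism
$K_\circ^n\to K_\bullet^n$ for each $n\geq2$, and these are compatible by
uniqueness. Since finite Galois extensions of local fields are solvable, their
union is an equivariant field isomorphism $K_\circ^\alg\to K_\bullet^\alg$, and
it is the only one.
\end{remark}

\appendix
\section{Automorphisms commuting with $G_K^n$}\label{sec:center}

The proposition below contains the center-freeness of $G_K^n$ for $n\geq2$. That
fact is proved in \cite[Proposition A.1]{Hyeon}, where the case $n=2$ is
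attributed to Ladkani; Yamaguchi \cite{Yamaguchi} has generalized it by means of
a formal version of Hilbert's Theorem 90. For (1) we follow the argument of
\cite{Hyeon}, and for (2) we compute directly with radicals.

\begin{proposition}\label{prop:center}
Let $n\geq1$, and let $\gamma$ be an automorphism of the field $K^n$ that
commutes with every element of $G_K^n$.
\begin{enumerate}[label=(\arabic*)]
\item The automorphism $\gamma$ is the identity on $K^{n-1}$.
\item If $n\geq2$, then $\gamma$ is the identity on $K^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every intermediate field of $K^n/K$ is the fixed field of a subgroup of
$G_K^n$, and is therefore mapped onto itself by $\gamma$. Let $L$ be a finite
subextension of $K^{n-1}/K$, and let $x\in L^\times$. As $L^\ab\subseteq K^n$,
the automorphism $\Art_L(x)$ extends to an element of $G_K^n$, so it commutes
with $\gamma|_{L^\ab}$. By \ref{c:funct}, we get
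$\Art_L(\gamma x)=\Art_L(x)$, whence $\gamma x=x$.

(2) The field $K^{n-1}$ now contains all roots of unity. By Kummer theory, $K^n$
is obtained from it by adjoining all $y\in(K^\alg)^\times$ such that
$y^s\in K^{n-1}$ for some $s\geq1$. Given such $y$ and $s$, put
$L\coloneqq K(y^s)$, let $w$ be the (finite) number of roots of unity in $L$,
and choose $z$ with $z^w=y$. Then $z^{ws}\in L$, so $z\in K^n$, and
$\zeta\coloneqq\gamma(z)/z$ is a root of unity by (1). For
$\sigma\in\Gal(K^n/L)$, the quotient $\sigma(z)/z$ is also a root of unity, and
is thus fixed by $\gamma$. Therefore
\[
  \sigma(\zeta)=\frac{\gamma(\sigma z)}{\sigma z}=\frac{\gamma(z)}{z}=\zeta.
\]
Hence $\zeta\in L$, and $\gamma(y)=\zeta^wy=y$.
\end{proof}

\end{document}
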